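\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\bf \Large Covariant actions and the intrinsic geometry\\[0.5ex] of massless field equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.0ex}

\noindent
\textbf{\Large Abstract}\\[1.0ex]
The massless bosonic spectra that admit a Lorentz covariant local action with finitely many fields are determined. In dimension $n\geqslant 4$, with a compact internal symmetry group $K$, they are exactly those that come from real representations of $O(n-2)\times K$. The obstruction is read off from the presymplectic current of the field equations, so auxiliary fields, gauge symmetries and higher derivatives cannot remove it. Consequently, type IIB supergravity and the exotic six-dimensional gravities have no covariant action regular at the flat vacuum, and no such action for electrodynamics, linearized gravity or $N=8$ supergravity is duality invariant.

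\section{Introduction}

Some Lorentz covariant field equations resist a covariant variational formulation. In 1982 Marcus and Schwarz~\cite{MS} argued that forms with self-dual field strength, such as the four-form of type IIB supergravity, have no manifestly Lorentz invariant action. A similar difficulty arises for the exotic six-dimensional gravities of Hull~\cite{Hull00,HLL}. It also arises in four dimensions, when electric-magnetic duality is required to be a symmetry of the action of electrodynamics~\cite{DT,SS}, of linearized gravity~\cite{HT05} or of $N=8$ supergravity~\cite{CJ}.

Many actions for these theories are known, and each gives something up. Actions of Hamiltonian type~\cite{HT88,SS,HT05,HLL} single out a time direction. Other formulations use infinitely many fields~\cite{MWY}, an auxiliary scalar with non-vanishing gradient~\cite{PST}, constraints that are invisible at quadratic order~\cite{Siegel,Mkr}, or an additional field of negative energy~\cite{Sen,Hull24}. See~\cite{EM} for a survey and~\cite{CHS,CJM} for recent proposals.

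Less is known about whether such concessions are necessary. The argument of~\cite{MS} concerns self-dual forms, and gravitational anomalies~\cite{AGW} give a quantum reason to believe its conclusion. The restrictions on duality symmetries in~\cite{GZ} concern Lagrangians built from a prescribed set of field strengths. We know of no criterion that covers all spins, all internal symmetries and arbitrary additional fields. Thus we address the following problem. \textit{Which collections of massless bosons, with which internal symmetries, are described by a covariant local action with finitely many fields?}

The difficulty is that the off-shell fields are not known in advance. We avoid it by using the presymplectic current, which is determined by the internal Lagrangian of Druzhkov~\cite{Dru} (see also~\cite{Khav}), a cohomology class that an action leaves on the equation manifold itself. From this current we extract an equivariant signature, which is the same for all formulations of a theory. We then compute the signature off shell in an arbitrary formulation, where covariance constrains it. The answer is as follows. \textit{A covariant action with a compact internal symmetry group $K$ exists iff the representation of $SO(n-2)\times K$ on polarizations comes from a real representation of $O(n-2)\times K$.}

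The necessity of this condition is our main result. It contains the assertion of~\cite{MS} and excludes all the other cases listed above. In these cases it holds even if the fields are not tensors, provided that the Poincar\'e algebra closes off shell. It also includes an obstruction of order two for quaternionic representations of $K$. Two ingredients are borrowed. Lemma~\ref{normal} is a version of the sign characteristic of Hermitian matrix polynomials~\cite{GLR}, and the actions that prove sufficiency are those of Siegel and Zwiebach~\cite{SZ} (see also~\cite{Lab}). We prove both in the form needed here.

Section~\ref{Def} fixes the class of actions. In section~\ref{Spec} we attach a Hermitian space of massless modes to an internal Lagrangian. Section~\ref{Refl} shows that its equivariant signature is invariant under reflections. The classification is obtained in section~\ref{Class} and applied to chiral fields and to duality in section~\ref{Dis}.

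\section{Basic notions and conventions}\label{Def}

\subsection{Free theories and their symmetries}

We work on $\R^{1,n-1}=\R^{1,1}\oplus\R^d$, where $d=n-2$. The coordinates are $t=x^0,x^1,\ldots,x^{n-1}$, and the metric $\langle\cdot,\cdot\rangle$ has signature $(-,+,\ldots,+)$. \textit{Except in subsection~\ref{two}, we assume that $n\geqslant 4$.} By $K$ we denote a compact Lie group, possibly trivial.

A \textit{free theory} is a real $m\times m$ matrix $B=B(\partial)$ of differential operators with constant coefficients that equals its formal adjoint $B^*$. Its Lagrangian is $L=\frac12\phi^TB\phi\,d^nx$. No condition is imposed on the order or the rank of $B$. For a real covector $p$ put
$$
H(p)=B(ip),\qquad V(p)=\CC^m/\ker H(p).
$$
The matrix $H(p)$ is Hermitian, and $H(-p)=\overline{H(p)}$. It induces a non-degenerate Hermitian form $h_p$ on $V(p)$. Hermitian forms are antilinear in the first argument, and $\sgn$ is the number of positive squares minus the number of negative ones.

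We write $C\approx C'$ if $B(C-C')=0$. Operators that differ by a gauge transformation with a field-dependent parameter are related in this way. For $X\in\so(1,n-1)$ let $\xi_X=-(Xx)^\mu\partial_\mu$.

\begin{definition}\label{off}
A free theory is \textit{invariant off shell} if it is equipped with real operators
$$
\delta_X=\xi_X+\Sigma_X(\partial),\quad X\in\so(1,n-1),\qquad\quad \Sigma_\kappa(\partial),\quad \kappa\in K,
$$
such that
\begin{gather}
B\delta_X+\delta_X^*B=0,\qquad \Sigma_\kappa^*B\Sigma_\kappa=B,\label{inv}\\
[\delta_X,\delta_{X'}]\approx\delta_{[X,X']},\qquad \Sigma_\kappa\Sigma_{\kappa'}\approx\Sigma_{\kappa\kappa'},\qquad [\Sigma_\kappa,\delta_X]\approx0.\label{clo}
\end{gather}
Here $\Sigma_X$ and $\Sigma_\kappa$ are matrix differential operators of bounded order with constant coefficients, linear in $X$ and continuous in $\kappa$ respectively.
\end{definition}

\begin{remark}
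The form of $\delta_X$ only expresses that its commutators with the translations $\partial_\mu$ are correct off shell. Indeed, if $C=\sum\partial^\alpha\circ c_\alpha(x)$ satisfies $[C,\partial_\mu]\approx0$ for all $\mu$, then $C\approx\sum\partial^\alpha\circ c_\alpha(0)$. Apply this to $C=\delta_X-\xi_X$.
\end{remark}

\begin{definition}\label{man}
A free theory is \textit{manifestly covariant} if $\R^m$ carries a tensor representation $\rho$ of the connected Lorentz group and a commuting representation of $K$, the latter preserves $B$, and
\begin{equation}
\rho(g)^TH(gp)\rho(g)=H(p).\label{cov}
\end{equation}
\end{definition}

This is a special case of Definition~\ref{off}. The connected Lorentz group is Zariski dense in $SO(1,n-1)$. Hence $\rho$ extends to \textit{both components} of $SO(1,n-1)$, still commutes with $K$, and still satisfies~\eqref{cov}.

\begin{remark}\label{inter}
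Interacting theories enter through their quadratic parts. Consider a local action for finitely many even and odd fields that is smooth near the zero field, which is a solution. Suppose that the Poincar\'e algebra and $K$ preserve the action and this solution, that translations act by $\partial_\mu$, and that the relations hold up to gauge transformations whose parameters vanish with the fields. The terms of lowest order in the even fields then satisfy~\eqref{inv} and~\eqref{clo}. We call such an action a \textit{regular} formulation of a given theory if its quadratic part has the massless bosonic spectrum of that theory, in the sense of Definition~\ref{sp} below.
\end{remark}

\subsection{Representations (see, e.g.,~\cite{Weyl})}\label{reps}

Put $G=Spin(d)\times K$. A finite-dimensional $G$-module with an invariant non-degenerate Hermitian form is an orthogonal sum $W=\bigoplus_\pi\pi\otimes W_\pi$ over irreducible unitary representations $\pi$. We set
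$$
\sgn_\pi W=\sgn W_\pi,\qquad [W]=\sum_\pi(\sgn_\pi W)\,\pi .
$$

The letters $\sigma$ and $\tau$ denote irreducible complex representations of $SO(d)$ and $K$. By $\sigma'$ we denote the representation obtained from $\sigma$ by conjugating $SO(d)$ with a reflection. Each irreducible complex representation of $O(d)$ is the complexification $Y_\CC$ of a real subrepresentation $Y$ of a tensor power of $\R^d$. Its restriction to $SO(d)$ is either an irreducible $\sigma\cong\sigma'$ or a sum $\sigma\oplus\sigma'$ with $\sigma\not\cong\sigma'$. Every $\sigma$ arises in this way. In particular, $\bar\sigma$ is isomorphic to $\sigma$ or to $\sigma'$.

\section{The spectrum of an internal Lagrangian}\label{Spec}

Let $\mathcal E$ be the infinite prolongation of the system $B\phi=0$, and let $\mathcal C^2\Lambda^*(\mathcal E)$ be the square of its ideal of Cartan forms. An internal Lagrangian~\cite{Dru} is the class of an $n$-form $l$ with $dl\in\mathcal C^2\Lambda^{n+1}(\mathcal E)$ modulo $\mathcal C^2\Lambda^n(\mathcal E)+d\Lambda^{n-1}(\mathcal E)$. \textit{We use translation invariant forms only.}

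Since $\mathcal E$ is linear, solutions $\phi_1,\phi_2$ define vertical vector fields on it. Contracting $dl$ with them and pulling back by the zero solution gives a conserved current $\Omega^\mu(\phi_1,\phi_2)$, which is bidifferential with constant coefficients. A change of representative adds $\partial_\nu\Xi^{\mu\nu}$, where $\Xi^{\mu\nu}=-\Xi^{\nu\mu}$ is an expression of the same kind. The internal Lagrangian of $L$ is represented by the sum of $L$ and the boundary term of its first variation. Up to a sign convention, its current is that of Green's formula
\begin{equation}
\phi_1^TB\phi_2-(B\phi_1)^T\phi_2=\partial_\mu\Omega^\mu(\phi_1,\phi_2).\label{green}
\end{equation}

Let $\mathcal S$ be the space of complex solutions of the form
$$
\phi_u=e^{i(t+x^1)}u(t),\qquad u\in\CC[t]^m,
$$
and put $\beta(u,v)=i\,\Omega^0(\bar\phi_u,\phi_v)$. Any bidifferential expression in $\bar\phi_u,\phi_v$ with constant coefficients depends on $t$ only. Therefore $\beta(u,v)$ is a constant, and it does not depend on the representative $l$.

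\begin{definition}\label{sp}
The \textit{(massless) spectrum} of a free theory is the quotient $W$ of $\mathcal S$ by the radical of $\beta$, with the induced form. The theory is \textit{ghost-free} if this form is positive definite.
\end{definition}

Thus $W$ is determined by the equation and its internal Lagrangian. For the usual actions it is the space of physical polarizations, and the sign of $\beta$ is the sign of the energy.

To compute $W$, consider a line that crosses the light cone at $s=0$:
$$
p_s=(1+s,1,0,\ldots,0),\qquad A(s)=H(p_s).
$$
Then $B\phi_u=e^{i(t+x^1)}A(D)u$, where $D=-i\,d/dt$. Encode an expression $(D^au)^\dagger CD^bv$ by the symbol $y^az^bC$. Applying $D$ to the expression multiplies its symbol by $z-y$. So, by~\eqref{green}, $\beta$ is the Hermitian form with the symbol
\begin{equation}
\frac{A(z)-A(y)}{z-y}.\label{bez}
\end{equation}

Let $\mathcal O$ be the ring of convergent complex power series in the real variable $s$. It acts on $\CC[t]$ by $s\mapsto D$. Hence $\mathcal S(A)=\ker A(D)$, the form~\eqref{bez} and the quotient $W(A)$ make sense for every Hermitian matrix $A$ over $\mathcal O$.

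\begin{lemma}\label{change}
Suppose $U\in GL_m(\mathcal O)$ and $\tilde A=U^\dagger AU$. Then $u\mapsto U(D)u$ is an isomorphism $\mathcal S(\tilde A)\to\mathcal S(A)$ that preserves the Hermitian forms.
\end{lemma}

\begin{proof}
The map is clearly bijective. We have
\begin{align*}
\frac{\tilde A(z)-\tilde A(y)}{z-y}={}&U^\dagger(y)\,\frac{A(z)-A(y)}{z-y}\,U(z)\\
&+\frac{U^\dagger(z)-U^\dagger(y)}{z-y}\,A(z)U(z)+U^\dagger(y)A(y)\,\frac{U(z)-U(y)}{z-y}.
\end{align*}
The last two terms give zero when $A(D)U(D)v=0$ and $A(D)U(D)u=0$.
\end{proof}

In particular, auxiliary fields and pure gauge fields do not change $W$, since they add an invertible block and a zero block to $A$.

\begin{lemma}\label{normal}
For every Hermitian matrix $A$ over $\mathcal O$ there is $U\in GL_m(\mathcal O)$ such that
\begin{equation}
U^\dagger AU=\mathrm{diag}(\varepsilon_1s^{a_1},\ldots,\varepsilon_rs^{a_r},0,\ldots,0),\qquad \varepsilon_j=\pm1.\label{diag}
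\end{equation}
The radical of $\beta$ corresponds to the zero block, $\dim W(A)=\sum a_j$, and for small $s>0$
$$
2\sgn W(A)=\sgn A(s)-\sgn A(-s).
$$
\end{lemma}

\begin{proof}
If $A\neq0$, write $A=s^aA'$ with $A'(0)\neq0$. After a constant change of basis, $A'_{11}(0)\neq0$. Then $A'_{11}=\pm f^2$ for a real unit $f\in\mathcal O$, and Gaussian elimination splits off the entry $\pm s^a$. Induction gives~\eqref{diag}.

By Lemma~\ref{change}, it remains to treat $1\times1$ matrices. For $A=0$ we have $\beta=0$. For $A=\varepsilon s^a$ the space $\mathcal S(A)$ consists of the polynomials of degree less than $a$, and
$$
\beta(u,v)=\varepsilon\sum_{j+k=a-1}\overline{D^ju(0)}\,D^kv(0).
$$
This form is non-degenerate. Its signature is $\varepsilon$ for odd $a$ and $0$ for even $a$.
\end{proof}

\begin{remark}\label{gauge}
For a manifestly covariant theory the radical consists exactly of gauge modes. Let the columns of a polynomial matrix $Z(p)$ generate the kernel of $H(p)$ over the polynomial ring. They are the symbols of the gauge symmetries. The line $p_s$ is transversal to the Lorentz orbit of $p_0$. By~\eqref{cov}, each element of $\ker A\subset\mathcal O^m$ therefore extends to an analytic germ at $p_0$ annihilated by $H(p)$. The ring of analytic germs is flat over the polynomial ring, so the columns of $Z(p_s)$ generate $\ker A$.
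\end{remark}

\section{Reflection invariance of the spectrum}\label{Refl}

In this section we consider a free theory that is invariant off shell. Let $\mathfrak g_p\subset\so(1,n-1)$ be the stabilizer of $p$.

\begin{lemma}\label{stab}
The matrices $\Sigma_X(ip)$, $X\in\mathfrak g_p$, and $\Sigma_\kappa(ip)$ induce commuting representations of $\mathfrak g_p$ and $K$ on $V(p)$ that preserve $h_p$.
\end{lemma}

\begin{proof}
If $X\in\mathfrak g_p$, then $\xi_X$ annihilates $e^{ip\cdot x}$. Applying~\eqref{inv} to plane waves with momentum $p$, and omitting the arguments, we obtain
$$
H\Sigma_X+\Sigma_X^\dagger H=0,\qquad \Sigma_\kappa^\dagger H\Sigma_\kappa=H.
$$
The first identity shows that $\Sigma_X$ preserves $\ker H$. Comparing ranks in the second, we see that $\Sigma_\kappa$ maps $\CC^m$ onto $V(p)$. Hence it also preserves $\ker H$, and it induces an isometry of $V(p)$. The relations~\eqref{clo} become equalities on $V(p)$.
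\end{proof}

The algebra $\so(d)$ fixes every $p_s$. The next statement expresses the intrinsic space $W$ through the off-shell spaces on the two sides of the light cone.

\begin{proposition}\label{jump}
The operators $\delta_X$, $X\in\so(d)$, and $\Sigma_\kappa$ induce representations of $G$ on $W$ and, for small $s\neq0$, on $V(p_s)$. They preserve the Hermitian forms. For small $s>0$ and every $\pi$,
\begin{equation}
2\sgn_\pi W=\sgn_\pi V(p_s)-\sgn_\pi V(p_{-s}).\label{main}
\end{equation}
\end{proposition}

\begin{proof}
Use the basis~\eqref{diag}, in which $A=A'\oplus0$ with an $r\times r$ block $A'$ that is invertible for small $s\neq0$. Then $V(p_s)=\CC^r$ for such $s$, and $W=\mathcal S(A')$. By Lemma~\ref{stab}, the matrices of $\Sigma_X(ip_s)$ and $\Sigma_\kappa(ip_s)$ are block triangular. Their $r\times r$ blocks are analytic in $s$ and form commuting representations of $\so(d)$ and $K$ that preserve $A'(s)$. By continuity this remains true at $s=0$. Substituting $D$ for $s$ in these blocks gives the action on $W$.

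The representations integrate to an analytic family $R_s\colon G\to GL_r(\CC)$. For $d\geqslant3$ this holds because $Spin(d)$ is simply connected. For $d=2$ and $s>0$, the rotation through the angle $4\pi$ acts trivially because $\so(2)\subset\mathfrak g_{p_s}\cong\so(3)$. By analyticity it acts trivially for all small $s$.

Using the normalized Haar measure, put
$$
U(s)=\int_GR_s(g)R_0(g)^{-1}\,dg.
$$
Then $U(0)=1$ and $R_s(g)U(s)=U(s)R_0(g)$. So, by Lemma~\ref{change}, we may assume that $R_s$ does not depend on $s$. Schur's lemma now gives
\begin{equation}
\CC^r=\bigoplus_\pi\pi\otimes\CC^{r_\pi},\qquad A'=\bigoplus_\pi1\otimes A_\pi,\qquad W=\bigoplus_\pi\pi\otimes W(A_\pi).\label{blocks}
\end{equation}
It remains to apply Lemma~\ref{normal} to each $A_\pi$.
\end{proof}

The signature and the dimension of a non-degenerate form have the same parity. Hence, with $\ord$ denoting the order at $s=0$, Lemma~\ref{normal} also gives
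\begin{equation}
\sgn_\pi W\equiv\dim W(A_\pi)=\ord\det A_\pi\pmod 2.\label{par}
\end{equation}

The stabilizer of a null covector in $SO(1,n-1)$ contains no element that reverses the orientation of the transverse space. The stabilizer of a non-null covector does. This is the source of the obstruction.

\begin{lemma}\label{refl}
For small $s\neq0$ and all $\sigma,\tau$ we have $\sgn_{\sigma\otimes\tau}V(p_s)=\sgn_{\sigma'\otimes\tau}V(p_s)$.
\end{lemma}

\begin{proof}
The covector $p=p_s$ is not null. Hence $\mathfrak g_p=\so(P)$, where $P=p^\perp=\R e\oplus\R^d$ and $\langle e,e\rangle=\pm1$. Since $\dim P\geqslant3$, the representation of $\mathfrak g_p$ on $V(p)$ integrates to a holomorphic representation of $Spin(P_\CC)$ that commutes with $K$.

The kernel of $Spin(P_\CC)\to SO(P_\CC)$ is generated by a full turn in $\R^d$. Its fixed subspace $V_0\subset V(p)$ is the sum of the isotypic components of all types $\sigma\otimes\tau$, and it carries a representation $R$ of $SO(P_\CC)$. For $v,w\in V_0$ consider the function
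$$
g\mapsto h_p\big(R(\bar g)v,R(g)w\big)
$$
on the connected group $SO(P_\CC)$. It is holomorphic, and it is constant on the identity component of the real form $SO(P)$. So it is constant. Thus the whole group $SO(P)$ preserves $h_p$ on $V_0$, even when it is disconnected.

This group contains the element that sends $e$ to $-e$ and acts on $\R^d$ by a reflection. It maps the component of type $\sigma\otimes\tau$ isometrically onto the component of type $\sigma'\otimes\tau$.
\end{proof}

Substituting Lemma~\ref{refl} into~\eqref{main}, we arrive at

\begin{theorem}\label{T1}
Let $W$ be the spectrum of a free theory that is invariant off shell. Then for all irreducible representations $\sigma$ of $SO(n-2)$ and $\tau$ of $K$,
$$
\sgn_{\sigma\otimes\tau}W=\sgn_{\sigma'\otimes\tau}W.
$$
\end{theorem}

\begin{corollary}\label{C1}
The multiplicities of $\sigma\otimes\tau$ and $\sigma'\otimes\tau$ in $W$ are congruent modulo two. If the theory is ghost-free, they are equal.
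\end{corollary}

The first assertion does not involve the signs of the energy. By Remark~\ref{gauge}, in the manifestly covariant case it restricts the field equations alone.

\begin{remark}
For spacelike $p$, a lift $g\in Spin(P_\CC)$ of the element used in Lemma~\ref{refl} satisfies $\bar g=-g$. On spinors it therefore reverses the sign of $h_p$. This is why the argument does not exclude Weyl fermions.
\end{remark}

\section{Spectra of manifestly covariant actions}\label{Class}

Manifest covariance imposes two further conditions.

\begin{lemma}\label{real}
Let $W$ be the spectrum of a manifestly covariant free theory. Then\\
1) $\sgn_{\sigma\otimes\bar\tau}W=\sgn_{\sigma\otimes\tau}W$;\\
2) $\sgn_{\sigma\otimes\tau}W$ is even if $\tau$ is of quaternionic type.
\end{lemma}

\begin{proof}
1) Let $c\in SO(1,n-1)$ act as $-1$ on $\R^{1,1}$ and as $1$ on $\R^d$, so that $cp_s=-p_s$. Put $\Theta v=\rho(c)\bar v$. By~\eqref{cov} and the identity $H(-p)=\overline{H(p)}$, the map $\Theta$ induces an antiunitary involution of $V(p_s)$ that commutes with $G$. Hence the components of types $\sigma\otimes\tau$ and $\bar\sigma\otimes\bar\tau$ in $V(p_s)$ have equal signatures. By~\eqref{main} the same is true for $W$. Since $\bar\sigma$ is $\sigma$ or $\sigma'$, Theorem~\ref{T1} gives the claim.

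2) Embed $\sigma$ in $Y_\CC$ as in subsection~\ref{reps}. If complex conjugation preserves the subspace $\sigma$, put $\epsilon=1$. Otherwise let $\epsilon\in O(d)$ be a reflection. In both cases, conjugation followed by $\epsilon$ is an antiunitary involution $j_\sigma$ of the space of $\sigma$. Let $j_\tau$ be an antiunitary map of the space of $\tau$ that commutes with $K$ and satisfies $j_\tau^2=-1$. On $\pi=\sigma\otimes\tau$ the map $j=j_\sigma\otimes j_\tau$ satisfies
$$
j^2=-1,\qquad j\circ(g,\kappa)=(\epsilon g\epsilon^{-1},\kappa)\circ j\quad\text{for }(g,\kappa)\in SO(d)\times K.
$$

For $s\neq0$, extend $\epsilon$ to an element $\epsilon_s\in SO(1,n-1)$ that fixes $p_s$. If $\epsilon=1$, take $\epsilon_s=1$. Otherwise let $\epsilon_s$ act on $\R^{1,1}$ by the reflection fixing $p_s$. This element is rational in $s$, has square $1$ and commutes with $c$. Hence $I_s=\rho(\epsilon_s)\Theta$ is an antiunitary involution of $V(p_s)$, and it intertwines the action of $SO(d)\times K$ in the same way as $j$.

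By~\eqref{blocks}, the space $\mathrm{Hom}_G(\pi,V(p_s))$ is $\CC^{r_\pi}$ with the form $h(v,w)=v^\dagger A_\pi(s)w$. The map $Jv=I_s\circ v\circ j^{-1}$ is antiunitary on it, and $J^2=-1$. Write $Jv=M(s)\bar v$, where the matrix $M$ is meromorphic at $s=0$. From $M\overline M=-1$ we get $\ord\det M=0$. Further,
$$
h(Jv,w)=\overline{h(J^2v,Jw)}=-h(Jw,v),
$$
so the matrix $M^\dagger A_\pi$ is skew-symmetric. Its determinant is the square of its Pfaffian. Therefore $\ord\det A_\pi$ is even, and~\eqref{par} completes the proof.
\end{proof}

For the converse we use the kinetic operator of Siegel and Zwiebach~\cite{SZ}. We check that it has the required spectrum in the sense of Definition~\ref{sp}.

\begin{lemma}\label{exist}
Let $Y\subset(\R^d)^{\otimes k}$ be a subrepresentation of $O(d)$. There is a ghost-free manifestly covariant theory of second order, with trivial $K$, whose spectrum is $Y_\CC$. All its plane wave solutions with $\langle p,p\rangle\neq0$ are pure gauge.
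\end{lemma}

\begin{proof}
\textit{The operator.} Let $E$ be the super vector space with even part $\R^{1,n-1}$ and odd part $E_1$ spanned by $b_+,b_-$. Extend the metric by $\langle b_+,b_-\rangle=-\langle b_-,b_+\rangle=1$, and identify covectors with vectors. The formulas
$$
q_\pm v=\langle p,v\rangle\,b_\pm\quad(v\in\R^{1,n-1}),\qquad q_\pm b=-\langle b_\pm,b\rangle\,p\quad(b\in E_1)
$$
define odd elements of $\mathfrak{osp}(E)$. They form a doublet of $Sp(2)=Sp(E_1)$, and their anticommutators lie in $\mathfrak{sp}(2)$. They act on $E^{\otimes k}$ with the usual sign rule.

Let $F\subset E^{\otimes k}$ be the space of $Sp(2)$-invariants. It is purely even, and it is a tensor representation of the Lorentz group with a non-degenerate invariant symmetric form. On $F$ we have $q_-q_+=\frac12(q_-q_+-q_+q_-)$. Hence
$$
\Delta(p)=q_-q_+-\langle p,p\rangle
$$
preserves $F$ and is self-adjoint. The form $\langle\,\cdot\,,\Delta(p)\,\cdot\,\rangle$ is real, symmetric and quadratic in $p$. It is therefore the symbol $H(p)$ of a manifestly covariant theory.

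Suppose $\langle p,p\rangle\neq0$. Then $q_\pm$ and $\mathfrak{sp}(2)$ span a copy of $\mathfrak{osp}(1|2)$. Its finite-dimensional modules are completely reducible. The only irreducible ones that contain an $Sp(2)$-invariant are the trivial module and the self-dual standard module spanned by $p,b_+,b_-$, and each contains one invariant up to scale~\cite{Sch}. On these two invariants $\Delta(p)$ equals $-\langle p,p\rangle$ and $0$ respectively. Thus the rank of $\Delta(p)$ is the multiplicity of the trivial module. Moreover, $\Delta(p)\,q_-q_+=0$ on $F$, and the kernel of $\Delta(p)$ is the image of the gauge symmetry $q_-q_+$.

\textit{Its spectrum.} Write $E=\R^d\oplus E'$, where $E'=\R^{1,1}\oplus E_1$. Then $E^{\otimes k}$ is an orthogonal sum of copies of $(\R^d)^{\otimes(k-j)}\otimes E'^{\,\otimes j}$. For $p=p_s$ the operators $q_\pm$ and the group $Sp(2)$ act on the second factor only. On the summand with $j=0$ we have $\Delta(p_s)=2s+s^2$, which contributes $(\CC^d)^{\otimes k}$ with a positive form.

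For $j\geqslant1$ write $E'^{\,\otimes j}=E'\otimes N$, and let $\nu$ be the dimension of the space of $Sp(2)$-invariants in $N$. If $s\neq0$, then $E'$ is the sum of the trivial and the standard module. So the rank of $\Delta(p_s)$ on the invariants in $E'\otimes N$ is the number of trivial and standard summands of $N$, which is $\nu$. If $s=0$, choose $\tilde p\in\R^{1,1}$ with $\langle p_0,\tilde p\rangle=1$. Then $p_0,\tilde p,b_+,b_-$ is a basis of $E'$, and for an invariant $u\in N$
$$
\Delta(p_0)(\tilde p\otimes u)=p_0\otimes u+(\text{terms with first factor }\tilde p\text{ or }b_\pm).
$$
Thus the rank does not drop at $s=0$. By Lemma~\ref{normal}, these summands contribute nothing. Orthogonal projection onto the summand with $j=0$ therefore identifies the spectrum with $(\CC^d)^{\otimes k}$.

\textit{Passage to $Y$.} By the first fundamental theorem for $O(d)$~\cite{Weyl}, the orthogonal projector $\Pi$ onto $Y$ is a linear combination of Brauer diagrams. These are the operators that contract some pairs of factors, permute the rest and insert copies of the inverse metric. The same combination of diagrams, formed with the metric of $E$, commutes with $\mathfrak{osp}(E)$. Let $a$ be the self-adjoint part of its restriction to $F$. It commutes with $\Delta(p)$ and with the Lorentz group. Its matrix elements between elements of $(\R^d)^{\otimes k}$ are those of $\Pi$, so it acts on the spectrum as $\Pi$.

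The generalized eigenspace of $a$ with eigenvalue $1$ is an orthogonal direct summand of $F$, invariant under $\Delta(p)$ and the Lorentz group. The restriction of the theory to this summand has spectrum $Y_\CC$.
\end{proof}

\begin{theorem}\label{T2}
Let $n\geqslant4$, and let $K$ be a compact Lie group.\\
1) A finite-dimensional unitary representation of $SO(n-2)\times K$ is the spectrum of a ghost-free manifestly covariant free theory iff it is the restriction of the complexification of a real representation of $O(n-2)\times K$.\\
2) The classes $[W]$ of arbitrary manifestly covariant free theories are exactly the differences of such representations.
\end{theorem}

\begin{proof}
The fields are tensors, so $G$ acts on $W$ through $SO(d)\times K$. Write $[W]=\sum_\sigma\sigma\otimes w_\sigma$, where the $w_\sigma$ are virtual representations of $K$. By Theorem~\ref{T1}, $w_{\sigma'}=w_\sigma$. By Lemma~\ref{real}, each $w_\sigma$ is an integer combination of the representations $\tau$ of real type, the sums $\tau\oplus\bar\tau$ for $\tau$ of complex type, and the sums $\tau\oplus\tau$ for $\tau$ of quaternionic type. These are the complexifications of the irreducible real representations $T$ of $K$. Hence $[W]$ is an integer combination of the representations $(Y\otimes T)_\CC$. In the ghost-free case the coefficients can be taken non-negative.

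Conversely, tensor the theory of Lemma~\ref{exist} with $T$, using an invariant Euclidean metric on $T$. The result is ghost-free and has spectrum $(Y\otimes T)_\CC$. Direct sums of theories add the classes $[W]$, and replacing $B$ by $-B$ changes the sign of $[W]$.
\end{proof}

\section{Discussion}\label{Dis}

For free massless bosons, Theorem~\ref{T2} is a complete answer to the question posed in the introduction. For interacting theories it gives a necessary condition, through Remark~\ref{inter}. We make no claim about the existence of interactions.

The known constructions show that the hypotheses cannot be omitted. Finiteness fails in~\cite{MWY}. The action of~\cite{PST} is singular at Poincar\'e invariant values of the fields. The quadratic parts of the actions of~\cite{Siegel,Mkr} at such values describe non-chiral fields. In Hamiltonian formulations, the commutator of a boost with a spatial translation agrees with $\partial_t$ only on shell.

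\subsection{Chiral fields}

Let $n=4k+2$ with $k\geqslant1$. The polarizations of a $2k$-form with self-dual field strength form the representation $\sigma=\Lambda^{2k}_+$ of $SO(4k)$, and $\sigma'=\Lambda^{2k}_-$. The bosonic spectrum of type IIB supergravity contains $\Lambda^4_+$ once and does not contain $\Lambda^4_-$. For $n=6$, label the representations of $Spin(4)=SU(2)\times SU(2)$ by pairs of dimensions, so that a reflection exchanges the two entries. The $(4,0)$ and $(3,1)$ multiplets of~\cite{Hull00} contain $(\mathbf5,\mathbf1)$ and $(\mathbf4,\mathbf2)$ respectively, once and without the reflected representation. Corollary~\ref{C1} yields

\begin{corollary}
A chiral $2k$-form, type IIB supergravity, and the six-dimensional $(4,0)$ and $(3,1)$ theories have no regular formulation with finitely many fields in which the Poincar\'e algebra closes off shell. In particular, they have no regular manifestly covariant formulation.
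\end{corollary}

Theorem~\ref{T1} also says how the spectrum must be enlarged. An unpaired field $\sigma$ of positive energy requires either a field $\sigma'$ of positive energy or a second copy of $\sigma$ on which $\beta$ is negative. The first possibility is the non-chiral form, and the second occurs in Sen's action~\cite{Sen}. No other additional fields, massless or massive, can replace them.

\subsection{Electric-magnetic duality}

Let $n=4$. Then $\sigma$ is a helicity, and a reflection changes its sign. Duality rotations of a field of integer spin $h\geqslant1$ form a group $K=U(1)$, under which the helicities $h$ and $-h$ have opposite non-zero charges. In $N=8$ supergravity, the subgroup of $E_{7(7)}$ fixing the vacuum acts as $SU(8)$. The helicities $1$ and $-1$ transform in its non-isomorphic irreducible representations $\mathbf{28}$ and $\overline{\mathbf{28}}$~\cite{CJ}. Corollary~\ref{C1} and Theorem~\ref{T2} give

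\begin{corollary}\label{dual}
1) Electrodynamics, linearized gravity and free massless fields of higher integer spin have no regular formulation with finitely many fields in which the Poincar\'e algebra and the duality rotations together close off shell. The same holds for $N=8$ supergravity with the group $SU(8)$, and hence with $E_{7(7)}$.\\
2) A closed subgroup $K$ of the duality group $U(k)$ of $k$ free Maxwell fields is a symmetry of some ghost-free manifestly covariant formulation iff it is conjugate to a subgroup of $O(k)$.
\end{corollary}

Indeed, in the second assertion the helicity $1$ transforms in $\CC^k$, and the condition of Theorem~\ref{T2} says that this representation of $K$ has a real form. Thus additional fields never enlarge the compact symmetry groups available to the ordinary Lagrangians of~\cite{GZ}. For example, $SU(2)\subset U(2)$ passes the test of Theorem~\ref{T1}, because its doublet is self-conjugate. It is excluded by the second part of Lemma~\ref{real}.

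\subsection{Two dimensions}\label{two}

For $n=2$ there are no transverse rotations, but the light cone consists of two lines. Define the spectra $W_\pm$ using the solutions $e^{i(t\pm x^1)}u(t)$.

\begin{proposition}
For a manifestly covariant free theory in two dimensions, $[W_+]=[W_-]$ as virtual representations of $K$.
\end{proposition}

\begin{proof}
Put $p_s^\pm=(1+s,\pm1)$. Lemma~\ref{normal}, applied to the isotypic components of $K$, gives $2[W_\pm]=[V(p^\pm_s)]-[V(p^\pm_{-s})]$ for small $s>0$. For small $s\neq0$ the covectors $p_s^+$ and $p_s^-$ have the same non-zero square. So they lie in one orbit of the full group $SO(1,1)$. By~\eqref{cov}, the spaces $V(p_s^+)$ and $V(p_s^-)$ are $K$-equivariantly isometric.
\end{proof}

Thus the chiral boson~\cite{FJ} has no manifestly covariant quadratic action with finitely many tensor fields. Neither do the $k$ free scalars of the duality symmetric string~\cite{Tse}, if the independent rotations $O(k)\times O(k)$ of left and right movers are to be manifest.

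\end{document}
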